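\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\dot{\mathbf U}}
\newcommand{\UA}{{}_{\mathcal A}\dot{\mathbf U}}
\newcommand{\Ucat}{\mathcal U}
\newcommand{\UcatD}{\dot{\mathcal U}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\T}{\mathrm T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
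\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{A diagrammatic categorification of quantum Borcherds algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We categorify the idempotented quantum group of an arbitrary Borcherds--Cartan datum.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

In this paper we extend the categorification theorem of Khovanov and Lauda \cite{KL3} from Kac--Moody algebras to the generalized Kac--Moody algebras of Borcherds \cite{Bor}, whose simple roots may be imaginary.

To a root datum and a field $\Bbbk$, the paper \cite{KL3} attaches a 2-category $\Ucat$ of planar diagrams, closely related to that of Rouquier \cite{Rou}. It also gives a spanning set in each space of 2-morphisms and a homomorphism
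\[
\gamma\colon\UA\longrightarrow K_0(\UcatD)
\]
from Lusztig's integral idempotented quantum group to the Grothendieck ring of the Karoubi envelope. The calculus is called nondegenerate when the spanning sets are bases. Khovanov and Lauda showed that $\gamma$ is then bijective, and proved nondegeneracy for $\mathfrak{sl}_n$. Webster \cite{Web} proved it for all symmetrizable Kac--Moody algebras. Other proofs are due to Dupont \cite{Dup}, in the simply-laced case, and to Brundan, Wang and Webster \cite{BWW}.

Less is known in the presence of imaginary simple roots. When no simple root is isotropic, Kang, Oh and Park \cite{KOP} categorified one half of the quantum group, and Kang, Kashiwara and Oh \cite{KKO} its highest weight modules. A single isotropic root gives a Heisenberg algebra, for which there are the categories of Cautis and Licata \cite{CL} and Savage \cite{Sav2}, with a basis theorem in \cite{BSW}. Shan, Varagnolo and Vasserot \cite{SVV} suggested that the Kac--Moody and Heisenberg settings should have a common generalization of Borcherds type. We know of no previous 2-category for the whole quantum group of a general Borcherds--Cartan datum.

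There is an obstruction to the obvious attempt. At an imaginary vertex $i$, the usual relation $[E_i,F_i]1_\lambda=[\la i,\lambda\ra]_i1_\lambda$ is incompatible with biadjointness and a basis theorem. One has to rescale a generator, so that
\begin{equation}\label{eq-intro}
[E_i,F_i]1_\lambda=\kappa_i(q)\,[\la i,\lambda\ra]_i\,1_\lambda .
\end{equation}
This changes the integral form but not the $\Q(q)$-algebra. We obtain $\kappa_i$ as the balanced graded dimension of a commutative Frobenius algebra $A_i$, whose elements decorate the $i$-labelled strands. Real vertices have $A_i=\Bbbk$. For an imaginary vertex one can take $A_i=\Bbbk[\epsilon]/(\epsilon^2)$, with $\epsilon$ in a degree determined by $i\cdot i$.

Section~\ref{sec-calculus} defines a 2-category $\Ucat$ from these data, along with spanning sets. The following three theorems are our main results.

\begin{thm}\label{thm-nondeg}
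The calculus is nondegenerate for every Borcherds--Cartan datum, every field $\Bbbk$, and every choice of the algebras $A_i$ and the parameters $Q_{ij}$.
\end{thm}

\begin{thm}\label{thm-iso}
In the same generality there is an isomorphism of $\Z[q,q^{-1}]$-algebras $\gamma\colon\UA\to K_0(\UcatD)$, where $\UA$ is the integral form of the idempotented quantum Borcherds algebra defined in Section~\ref{subsec-U}.
\end{thm}

The third theorem says that we have found every possible normalization \eqref{eq-intro}.

\begin{thm}\label{thm-kappa}
Let $\kappa_i\in\N[q,q^{-1}]$ be nonzero and invariant under $q\mapsto q^{-1}$. Relation \eqref{eq-intro} admits a uniform biadjoint lift, in the sense of Section~\ref{subsec-kappa}, if and only if the lowest term of $\kappa_i$ is $q^{\,i\cdot i/2-d_i}$, where $q_i=q^{d_i}$. In particular $\kappa_i=1$ is possible only for real $i$.
\end{thm}

When all vertices are real, $\Ucat$ is the 2-category of \cite{KL3} up to rescaling, and we get a new proof of Webster's theorem. An isotropic vertex $i$ contributes generators in the degrees $li$, for all $l\geq1$ invertible in $\Bbbk$. In characteristic zero this is the behaviour of isotropic vertices in Bozec's algebras \cite{Boz}. The algebra with only one generator at such a vertex is a subalgebra of $\U$, and we do not know whether it has a 2-category of its own.

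Theorem~\ref{thm-iso} is deduced from Theorem~\ref{thm-nondeg} in Section~\ref{sec-K0}, following \cite{KL3} except at isotropic vertices. Theorem~\ref{thm-nondeg} is proved in Section~\ref{sec-rep}. There we construct highest weight 2-representations from an explicit residue formula for partial traces, and multiply them by lowest weight ones with disjoint spectrum. Such products were used in the same way for Heisenberg categories in \cite{BSW}; compare \cite{Web,BWW}. For Kac--Moody data, biadjointness on cyclotomic quotients is due to Kashiwara \cite{Kas} and Webster. We use neither their results nor the known cases of nondegeneracy.

\section{Quantum Borcherds algebras}

\subsection{Algebras $\mathbf f$ and $\U$}\label{subsec-U}

A \emph{Borcherds--Cartan datum} is a finite set $I$, a symmetric bilinear form on $\Z[I]$, and positive integers $d_i$, such that the numbers $a_{ij}=i\cdot j/d_i$ are integers, $a_{ij}\le0$ for $i\ne j$, and $a_{ii}\in\{2,0,-2,-4,\dots\}$. The vertex $i$ is \emph{real} if $a_{ii}=2$, \emph{imaginary} otherwise, and \emph{isotropic} if $a_{ii}=0$. Put
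\[
q_i=q^{d_i},\qquad [n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},\qquad g_i=d_i-\frac{i\cdot i}{2}\geq 0 .
\]
Weights lie in an abelian group $X$, with linearly independent elements $i_X$ and nonzero homomorphisms $\la i,-\ra\colon X\to\Z$ satisfying $\la i,j_X\ra=a_{ij}$.

Fix a field $\Bbbk$. For each $i$ fix a finite-dimensional $\N$-graded commutative algebra $A_i$ with degree zero part $\Bbbk$, together with a linear form $\tr\colon A_i\to\Bbbk$ of degree $-2g_i$ for which the pairing $\tr(ab)$ is nondegenerate. Thus $A_i=\Bbbk$ for real $i$, and we then take $\tr(1)=1$. Set
\[
\kappa_i(q)=q^{-g_i}\gdim A_i,\qquad \rho_i(q)=\frac{\gdim A_i}{1-q_i^2}.
\]

Let $\hat I$ be the set of pairs $(i,l)$, where $l=1$ if $i$ is not isotropic, and $l$ is any positive integer invertible in $\Bbbk$ if $i$ is isotropic. Give the generator $\theta_{i,l}$ of the free $\Q(q)$-algebra $'\mathbf f$ on $\hat I$ the weight $li\in\N[I]$, and write $\theta_i=\theta_{i,1}$. Let $\mathbf f$ be the quotient of $'\mathbf f$ by the relations
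\begin{align}
\sum_{a+b=1-la_{ij}}(-1)^a\theta_i^{(a)}\theta_{j,l}\,\theta_i^{(b)}&=0&&(i\text{ real},\ j\ne i),\label{eq-serre}\\
\theta_{i,l}\theta_{j,m}-\theta_{j,m}\theta_{i,l}&=0&&(i\cdot j=0),\label{eq-comm}
\end{align}
where $\theta_i^{(a)}=\theta_i^a/[a]_i!$. As in \cite[1.2]{Lus}, $'\mathbf f$ is a twisted bialgebra with primitive generators. It has a Hopf form for which the generators are orthogonal, with arbitrarily prescribed nonzero values $(\theta_{i,l},\theta_{i,l})$. We need the following known result, applied to $\hat I$ with $(i,l)\cdot(j,m)=lm\,i\cdot j$.

\begin{thm}[\cite{KT}; see also \cite{SVdB}]\label{thm-radical}
The radical of this form is the ideal generated by \eqref{eq-serre} and \eqref{eq-comm}.
\end{thm}

The $\Q(q)$-algebra $\U$ has orthogonal idempotents $1_\lambda$, $\lambda\in X$, and generators $E_{i,l}1_\lambda=1_{\lambda+li_X}E_{i,l}$ and $F_{i,l}1_\lambda=1_{\lambda-li_X}F_{i,l}$. The $E$'s satisfy \eqref{eq-serre} and \eqref{eq-comm}, so do the $F$'s, and
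\begin{equation}\label{eq-EF}
[E_{i,l},F_{j,m}]1_\lambda=\delta_{ij}\delta_{lm}(-1)^{l-1}l\,\kappa_i(q^l)\,
\frac{q_i^{l\la i,\lambda\ra}-q_i^{-l\la i,\lambda\ra}}{q_i^l-q_i^{-l}}\,1_\lambda .
\end{equation}
After rescaling the $F$'s, this is the idempotented form of the quantum generalized Kac--Moody algebra of $\hat I$. It is spanned by the elements $x^+y^-1_\lambda$, where $x^+$ and $y^-$ are the images of $x,y\in\mathbf f$ under $\theta\mapsto E$ and $\theta\mapsto F$.

Let $\sS=\bigoplus_nK_0(\Bbbk S_n\text{-proj})$. This is a Hopf subring of the ring of symmetric functions, and $\sS\otimes\Q$ is the polynomial ring on the power sums $p_l$ with $l$ invertible in $\Bbbk$. The integral form $\UA$ is the $\Z[q,q^{-1}]$-subalgebra generated by the elements $x^\pm1_\lambda$, where $x$ is one of the following:
\begin{itemize}
\item a divided power $\theta_i^{(n)}$, for real $i$;
\item $\theta_i$, for $a_{ii}<0$;
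\item the image of an element of $\sS$ under $p_l\mapsto\theta_{i,l}$, for isotropic $i$.
\end{itemize}
If all vertices are real, this is Lusztig's integral form.

\subsection{The normalization of the commutator}\label{subsec-kappa}

Consider a graded additive 2-category with objects $\lambda\in X$, whose graded 2-hom spaces $\HOM$ have graded dimensions in $\N((q))$. A \emph{uniform biadjoint lift} of \eqref{eq-intro} is such a 2-category with 1-morphisms $\E\one_\lambda\colon\lambda\to\lambda+i_X$ and $\F\one_{\lambda+i_X}\colon\lambda+i_X\to\lambda$, biadjoint up to shifts, satisfying two conditions:
\begin{itemize}
\item $\E\F\one_\lambda\cong\F\E\one_\lambda\oplus\one_\lambda^{\oplus\kappa_i[n]_i}$ whenever $n=\la i,\lambda\ra\geq0$;
\item $\gdim\END(\one_\lambda)=\pi$ and $\gdim\END(\E\one_\lambda)=\pi\rho$, for series $\pi\neq0$ and $\rho\in1+q\Z[[q]]$ that do not depend on $\lambda$.
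\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm-kappa}]
Suppose that a lift exists. By adjunction, $\HOM(\one_\lambda,\E\F)$ and $\HOM(\one_\lambda,\F\E)$ have graded dimensions $q^{u(\lambda)}\pi\rho$ and $q^{v(\lambda)}\pi\rho$ for some integers $u(\lambda),v(\lambda)$. The unit and counit of an adjunction have opposite degrees. Taking homs from and to $\one_\lambda$ in the first condition therefore gives
\[
(q^{u(\lambda)}-q^{v(\lambda)})\rho=\kappa_i[n]_i=(q^{-v(\lambda-i_X)}-q^{-u(\lambda+i_X)})\rho .
\]
Let $k$ be the lowest exponent in $\kappa_i$. For $n>0$, the lowest terms show that $q^k$ has coefficient $1$ and that $u(\lambda)=-v(\lambda-i_X)=k-d_i(n-1)$. Hence for large $n$ we have $v(\lambda)-u(\lambda)=2d_in-2(k+g_i)$, and
\[
\rho=\frac{q^{-k}\kappa_i}{1-q_i^2}\cdot\frac{1-q_i^{2n}}{1-q_i^{2n}q^{-2(k+g_i)}} .
\]
This is independent of $n$ only if $k=-g_i$.

Conversely, suppose that the lowest term is $q^{-g_i}$. If $g_i=0$, take $A_i=\Bbbk$. Otherwise take $A_i=\Bbbk\oplus W\oplus\Bbbk\omega$, with $\deg\omega=2g_i$ and with $W$ chosen so that $\gdim A_i=q^{g_i}\kappa_i$. Define the product by a nondegenerate symmetric graded pairing $W\otimes W\to\Bbbk\omega$. By Theorem~\ref{thm-nondeg} and Proposition~\ref{prop-decomp}, whose proofs do not use the present theorem, $\Ucat$ is then a lift with $\rho=\rho_i$.
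\end{proof}

\section{Graphical calculus}\label{sec-calculus}

\subsection{Residues}

Put $A=\prod_iA_i$ and $\cO=A[x]=\prod_iA_i[x]$, where $x$ has degree $2d_i$ on the $i$-th factor. We write elements of $\cO^{\otimes n}$ as functions of $n$ variables. \emph{Each variable carries its own copy of $A$.} Thus $f(x)$ and $f(y)$ mean $f\otimes1$ and $1\otimes f$, even when $f\in A$. For dual bases $\{\beta\}$, $\{\beta^\vee\}$ of $A$ define
\[
\alpha(x,y)=\frac{\sum_\beta\beta\otimes\beta^\vee}{x-y}=-\alpha(y,x).
\]
This kernel vanishes between different labels. Its numerator is killed by $a\otimes1-1\otimes a$ for $a\in A$, so $\alpha(x,y)(f(x)-f(y))$ is a polynomial for every $f\in\cO$.

Functions of an auxiliary variable $z$ are expanded in powers of $z^{-1}$. The operation $\Res_z$ takes the coefficient of $z^{-1}$ and applies $\tr$ to the copy of $A$ attached to $z$. For $f\in\cO$ and Laurent series $h,h'$ we have
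\begin{gather}
\Res_z\alpha(z,x)f(z)=f(x),\label{eq-cauchy}\\
\alpha(x,y)\big(\alpha(z,x)-\alpha(z,y)\big)=\alpha(z,x)\alpha(z,y),\label{eq-fay}\\
(\Res_{w\gg z}-\Res_{z\gg w})\,\alpha(w,z)h(w)h'(z)=\Res_zh(z)h'(z).\label{eq-delta}
\end{gather}
In the last formula, the subscript indicates how $\alpha(w,z)$ is expanded before both residues are taken. The two expansions of $1/(w-z)$ differ by the formal delta function.

Choose polynomials $Q_{ij}(x,y)=Q_{ji}(y,x)\in\Bbbk[x,y]$ for all $i,j\in I$, homogeneous of degree $-2\,i\cdot j$ when $\deg x=2d_i$ and $\deg y=2d_j$. We require $Q_{ii}=0$ for real $i$ and $Q_{ii}=1$ for isotropic $i$. In all other cases $x^{-a_{ij}}$ must have nonzero coefficient. For example, one can take $Q_{ij}=x^{-a_{ij}}+y^{-a_{ji}}$ when $i\cdot j<0$, and $Q_{ij}=1$ when $i\cdot j=0$. Collect these into one element $Q\in\cO\otimes\cO$, and set
\[
Z(x,y)=Q(x,y)-\alpha(x,y)^2=Z(y,x).
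\]

Call a series $1+\sum_{r\geq1}h_rz^{-r}$, with $z$ labelled $i$, \emph{normal} if each $h_r$ involves only elements of degree less than $2d_ir$ in the copy of $A_i$ attached to $z$. Normal series form a group. We have
\begin{equation}\label{eq-normal}
Z_{ij}(z,x)=t_{ij}z^{-a_{ij}}\cdot(\text{a normal series}),\qquad t_{ij}\in\Bbbk^\times .
\end{equation}
Indeed, for real $i$ we have $Z_{ii}=-(z-x)^{-2}$. For imaginary $i$, the term $\alpha^2$ contributes only to $r\geq2-a_{ii}$, and then $2d_ir\geq4g_i>2g_i$.

\subsection{Rings $R(\nu)$}

Let $R_n$ be generated by $\cO^{\otimes n}$ and $\tau_1,\dots,\tau_{n-1}$, with $\tau_k\tau_l=\tau_l\tau_k$ for $|k-l|>1$ and
\begin{gather}
\tau_kf-s_k(f)\tau_k=\alpha(x_k,x_{k+1})(f-s_k(f)),\qquad\tau_k^2=Q(x_k,x_{k+1}),\label{eq-R1}\\
\tau_k\tau_{k+1}\tau_k-\tau_{k+1}\tau_k\tau_{k+1}=\alpha(x_k,x_{k+2})\big(Q(x_k,x_{k+1})-Q(x_{k+2},x_{k+1})\big).\label{eq-R2}
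\end{gather}
The idempotents of $A$ give idempotents $1_\ii$ for $\ii\in I^n$, and a decomposition $R_n=\bigoplus_{|\nu|=n}R(\nu)$. A crossing of strands labelled $i$ and $j$ has degree $-i\cdot j$. If all vertices are real, these are the rings of \cite{KL1,KL2,Rou}. At an isotropic vertex they are affine wreath product algebras \cite{Sav1}.

Let $\mathcal K_n$ be the localization of $\cO^{\otimes n}$ at all differences $x_k-x_l$. Let $\tilde R_n=\bigoplus_{w\in S_n}\mathcal K_n\phi_w$ be the crossed product in which the $\phi_k$ satisfy the braid relations, $\phi_kf=s_k(f)\phi_k$, and $\phi_k^2=Z(x_k,x_{k+1})$. To construct it, adjoin variables $\zeta_{kl}$ with $\zeta_{kl}\zeta_{lk}=Z(x_k,x_l)$, and put $\phi_k=\zeta_{k,k+1}s_k$ in the skew group ring.

\begin{lem}\label{lem-pbw}
The assignment $\tau_k\mapsto\alpha(x_k,x_{k+1})+\phi_k$ embeds $R_n$ in $\tilde R_n$. The elements $\tau_w$, for one reduced expression of each $w\in S_n$, form a basis of $R_n$ over $\cO^{\otimes n}$.
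\end{lem}

\begin{proof}
Relations \eqref{eq-R1} are immediate. Write $\alpha_{kl}=\alpha(x_k,x_l)$, and likewise for $Z$. Identity \eqref{eq-fay} reads $\alpha_{12}\alpha_{23}=\alpha_{13}(\alpha_{12}+\alpha_{23})$. Using it, the terms of $\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ containing a $\phi$ cancel, and there remains
\[
\alpha_{12}\alpha_{23}(\alpha_{12}-\alpha_{23})+\alpha_{13}(Z_{12}-Z_{23})=\alpha_{13}(\alpha_{12}^2+Z_{12}-\alpha_{23}^2-Z_{23}).
\]
This is \eqref{eq-R2}. The $\tau_w$ span by the relations. They are independent because $\tau_w$ maps to $\phi_w$ plus shorter terms.
\end{proof}

\subsection{The 2-category $\Ucat$}

Fix scalars $t_{i,\lambda}\in\Bbbk^\times$ with $t_{i,\lambda+j_X}=t_{ij}t_{i,\lambda}$. They exist since the $j_X$ are independent. Let $\Pi$ be the polynomial ring on variables $u_{i,r,\beta}$ of degree $2d_ir-\deg\beta$, where $\beta$ runs over a homogeneous basis of $A_i$ and $r$ over the integers making this degree positive. For a weight $\lambda$ define series $\sC=(\sC_i)_{i\in I}$ and $\sD$ by
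\begin{equation}\label{eq-C}
\sC_i(z)=t_{i,\lambda}z^{-\la i,\lambda\ra}\Big(1+\sum_{r,\beta}u_{i,r,\beta}\,\beta z^{-r}\Big),\qquad\sD(z)=-\sC(z)^{-1}.
\end{equation}
They will be the generating functions of clockwise and counterclockwise bubbles. Put $c_{\pm i,\lambda}=\frac{i\cdot i}2\pm d_i\la i,\lambda\ra$.

\begin{defn}
The graded additive $\Bbbk$-linear 2-category $\Ucat$ has objects $\lambda\in X$. Its 1-morphisms are direct sums of shifts of words in $\E_i\colon\lambda\to\lambda+i_X$ and $\F_i\colon\lambda\to\lambda-i_X$. These are drawn as upward and downward strands, with the source on the right. Write $\E=\bigoplus\E_i$ and $\F=\bigoplus\F_i$. The generating 2-morphisms are
\begin{itemize}
\item dots $f\in\cO$ on $\E$, the crossing $\tau$ on $\E\E$, and the elements of $\Pi$ in each region;
\item $\eta\colon\one_\lambda\to\E_i\F_i\one_\lambda$ and $\eps'\colon\E_i\F_i\one_\lambda\to\one_\lambda$, of degree $c_{-i,\lambda}$;
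\item $\eta'\colon\one_\lambda\to\F_i\E_i\one_\lambda$ and $\eps\colon\F_i\E_i\one_\lambda\to\one_\lambda$, of degree $c_{+i,\lambda}$.
\end{itemize}
We write $\eta[f]$, $\eps[f]$, and so on, for a cup or cap with the dot $f$ on its upward end. Closing the rightmost upward strand of a 2-morphism by $\eta$ and $\eps'$ defines the partial trace $\tr_r$. Closing the leftmost one by $\eta'$ and $\eps$ defines $\tr_\ell$. The sideways crossings, both of degree zero, are
\[
\sigma=(\eps\otimes1)(1\otimes\tau\otimes1)(1\otimes\eta)\colon\F\E\to\E\F,\qquad
\sigma'=(1\otimes\eps')(1\otimes\tau\otimes1)(\eta'\otimes1)\colon\E\F\to\F\E .
\]
The relations are as follows.
\begin{enumerate}
\item[(U1)] The pairs $(\eta,\eps)$ and $(\eta',\eps')$ are adjunctions. The two mates of each dot agree, and so do the two mates of $\tau$.
\item[(U2)] Dots and crossings satisfy the relations of $R_n$.
\item[(U3)] $\sC(z)\otimes1_\E=Z(z,x)\,(1_\E\otimes\sC(z))$.
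\item[(U4)] $\tr_r(f)=\Res_zf(z)\sC(z)$ and $\tr_\ell(f)=\Res_zf(z)\sD(z)$.
\item[(U5)] $\tr_r(\tau)=\Res_z\alpha(x,z)\sC(z)$ and $\tr_\ell(\tau)=\Res_z\alpha(z,x)\sD(z)$, with $\sC$ to the right of the strand and $\sD$ to its left.
\item[(U6)] With $\sC$ and $\sD$ in the outer region,
\begin{align*}
\sigma'\sigma&=1_{\F\E}+\Res_z\sC(z)\,\eta'[\alpha(x,z)]\,\eps[\alpha(x,z)],\\
\sigma\sigma'&=1_{\E\F}+\Res_z\sD(z)\,\eta[\alpha(z,x)]\,\eps'[\alpha(z,x)].
\end{align*}
\end{enumerate}
The 2-morphisms of $\Ucat$ have degree zero once shifts are taken into account, and $\HOM$ collects all degrees. The Karoubi envelope of $\Ucat$ is denoted by $\UcatD$.
\end{defn}

By \eqref{eq-normal}, relation (U3) expresses the generators of $\Pi$ on either side of a strand through dots and the generators on the other side. The relations have a \emph{mirror symmetry}: reflect in a vertical axis, replace $\tau$ by $-\tau$, and exchange $\sC$ with $\sD$.

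\begin{rem}
Suppose that all vertices are real and $Q$ is as in \cite{KL3}. In the 2-category of \cite{KL3}, multiply the cap $\eps'$ with outer weight $\lambda$ by $t_{i,\lambda}$, and its adjoint cup by the inverse. The relations there turn into ours, with (U3) the bubble slide. For general $Q$, compare the cyclic presentation in \cite{BHLW}.
\end{rem}

\subsection{Relations in $\Ucat$}

\begin{lem}\label{lem-weighted}
Assume (U1)--(U5). For $f\in\cO$,
\begin{equation}\label{eq-curl}
\tr_r(\tau f(x_2))=\tr_r(f(x_2)\tau)=\Res_z\alpha(x,z)f(z)\sC(z).
\end{equation}
The first relation in (U6) is equivalent to the following formula, for all 2-morphisms $b\colon Y\E\to Y'\E$ and all $f\in\cO$:
\begin{equation}\label{eq-bigon}
\tr_r\big(\tau(b\otimes1)\tau f(x_2)\big)=\tr_r(bf)\otimes1_\E+\Res_z\alpha(x,z)\,b\,\alpha(x,z)f(z)\sC(z).
\end{equation}
Here $\tau$, $x_1$, $x_2$ refer to the last two strands. The mirror statements hold as well.
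\end{lem}

\begin{proof}
Both formulas use $\tau f(x_2)=f(x_1)\tau+\alpha(x_1,x_2)(f(x_2)-f(x_1))$. Applying (U4) and (U5) to this identity gives \eqref{eq-curl}; the first equality there moves a dot around the loop. Closing the downward strand of the first relation in (U6) through $b$ gives \eqref{eq-bigon} for $f=1$. Conversely, that relation is the case $b=\eta'\eps$, $f=1$. For general $f$, the identity above splits the left side of \eqref{eq-bigon} in two. The first part is the case $f=1$ applied to $bf$. By \eqref{eq-curl}, the second is $\Res_z\alpha(x,z)\,b\,\alpha(x,z)(f(z)-f(x))\sC(z)$.
\end{proof}

\subsection{Direct sum decompositions}

\begin{prop}\label{prop-decomp}
For $i\ne j$ the crossing $\sigma\colon\F_j\E_i\to\E_i\F_j$ is invertible. With $n=\la i,\lambda\ra$,
\[
\E_i\F_i\one_\lambda\cong\F_i\E_i\one_\lambda\oplus\one_\lambda^{\oplus\kappa_i[n]_i}\quad(n\geq0),\qquad
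\F_i\E_i\one_\lambda\cong\E_i\F_i\one_\lambda\oplus\one_\lambda^{\oplus\kappa_i[-n]_i}\quad(n\le0).
\]
\end{prop}

\begin{proof}
For $i\ne j$ the residues in (U6) vanish. Let $i=j$ and $n\geq0$; the case $n\le0$ is its mirror image. Let $f,f'$ run over the elements $\beta x^r$ with $\beta$ in a basis of $A_i$ and $r<n$. The degrees of the cups $\eta[f]$ have generating function $\kappa_i[n]_i$. We show that the row $(\sigma,\eta[f])$ is invertible.

The series $\sD_i$ has degree $n$ in $z$. So the second relation in (U6) involves only these cups, and it provides a right inverse. The series $\sC_i$ has degree $-n$. Hence $\sigma'\sigma=1$ by (U6), and $\sigma'\eta[f]=0$ by \eqref{eq-curl}. Finally, $\eps'[\beta'x^{r'}]\,\eta[\beta x^r]$ is zero for $r+r'<n-1$, and equals $t_{i,\lambda}\tr(\beta\beta')$ for $r+r'=n-1$. Composing our row with the column $(\sigma',\eps'[f'])$ thus gives an invertible matrix, so there is also a left inverse.
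\end{proof}

\subsection{Spanning sets}

A diagram is \emph{reduced} if it has no closed components, no strand crosses itself, and any two strands cross at most once. Let $Y,Y'$ be words. For each matching of their endpoints compatible with labels and orientations, choose a reduced diagram and a point on each strand. Place a basis element $\beta x^r$ of $A_i[x]$ at the chosen point of each $i$-labelled strand, and a monomial of $\Pi$ in the leftmost region. Let $\mathcal B(Y,Y')$ be the resulting set.

\begin{prop}
The set $\mathcal B(Y,Y')$ spans $\HOM(Y,Y')$.
\end{prop}

\begin{proof}
We argue by induction on the number of crossings, as in \cite[Section 3.2]{KL3}. That argument needs the following moves, modulo diagrams with fewer crossings. Dots pass through crossings, and curls and bigons can be removed, by (U1), (U2), (U5) and (U6). Elements of $\Pi$ pass through strands by (U3), and innermost circles are evaluated by (U4). Triangles that are not cyclically oriented can be flipped, by rotating \eqref{eq-R2}.

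It remains to flip a cyclically oriented triangle. On $\E\F\E$ its two positions are $T=\sigma_1\tau_2\sigma'_1$ and $T'=\sigma'_2\tau_1\sigma_2$, where subscripts give the position of a crossing. By the rotated relation \eqref{eq-R2}, the difference $\sigma_2\sigma_1\tau_2-\tau_1\sigma_2\sigma_1$ has no crossings. So $\sigma'_2\sigma_2T-T'\sigma_1\sigma'_1$ is a combination of diagrams with two crossings. Now apply (U6). The correction terms contain $\eps_2\sigma_1\tau_2=\eps_1\tau_2^2$ or $\tau_1\sigma_2\eta_1=\tau_1^2\eta_2$, up to dots, so they also reduce to at most two crossings. Thus $T\equiv T'$.
\end{proof}

The calculus is \emph{nondegenerate} if every $\mathcal B(Y,Y')$ is a basis. The degree of a reduced diagram depends only on its matching. So nondegeneracy is a condition on graded dimensions, independent of the choices.

\begin{lem}\label{lem-positive}
The calculus is nondegenerate if $R_n\otimes\Pi\to\END(\one_\mu\E^n)$ is injective for all $n$ and $\mu$, where $\Pi$ acts in the leftmost region.
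\end{lem}

\begin{proof}
By adjunction it suffices to compare $\gdim\HOM(Y,\one)$ with the generating function of $\mathcal B(Y,\one)$. They agree when all $\E$'s in $Y$ precede all $\F$'s, by the hypothesis and Lemma~\ref{lem-pbw}. We use induction on the length of $Y$. Replace an adjacent pair $\E_i\F_j\one_\lambda$ by $\F_j\E_i\one_\lambda$. By Proposition~\ref{prop-decomp}, the graded dimension drops by $\delta_{ij}\kappa_i[\la i,\lambda\ra]_i$ times that for the word with the pair deleted.

The generating function obeys the same rule. Matchings that do not join the pair correspond bijectively, with equal degrees, since sideways crossings have degree zero. Those that join it contribute to the difference the factor $(q^{c_{-i,\lambda}}-q^{c_{+i,\lambda}})\rho_i=\kappa_i[\la i,\lambda\ra]_i$.
\end{proof}

\section{$K_0(\UcatD)$ and homomorphism $\gamma$}\label{sec-K0}

In this section we assume Theorem~\ref{thm-nondeg}. All degree zero endomorphism rings are finite-dimensional, so the Krull--Schmidt theorem applies, and the Grothendieck groups below are free over $\Z[q,q^{-1}]$.

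\subsection{$K_0$ of the rings $R(\nu)$}

Let $H_\nu$ be the Grothendieck group of finitely generated graded projective right $R(\nu)$-modules, and let $H=\bigoplus H_\nu$. For a single label there are three cases.
\begin{itemize}
\item If $i$ is real, $R(ni)$ is the nilHecke ring, and $H_{ni}$ is spanned by the divided power $\theta_i^{(n)}$ of $\theta_i=[R(i)]$.
\item If $a_{ii}<0$, $R(ni)$ is $\N$-graded with degree zero part $\Bbbk$, and $H_{ni}$ is spanned by $\theta_i^n$.
\item If $i$ is isotropic, $R(ni)$ is $\N$-graded with degree zero part $\Bbbk S_n$. So $\bigoplus_nH_{ni}=\Z[q,q^{-1}]\otimes\sS$. We let $\theta_{i,l}$ be the class $p_l$.
\end{itemize}
In each case the simple modules are absolutely simple.

\begin{lem}\label{lem-gen}
All simple graded $R(\nu)$-modules are absolutely simple. Let $e_n$ be the sum of the $1_\ii$ over sequences ending in $i^n$. If an indecomposable projective $P$ has head $L$ with $Le_1\ne0$, then $[P]\in\sum_{n\geq1}H\cdot H_{ni}$, the product being induction. Consequently the $H_{ni}$ generate $H$.
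\end{lem}

\begin{proof}
Write $R=R(\nu)$ and $R'=R(\nu-ni)\otimes R(ni)$. A nontrivial minimal double coset representative for this parabolic subring moves a strand from the first block to the second. So Lemma~\ref{lem-pbw} gives $e_nRe_n=R'+e_nRe_{n+1}Re_n$. Let $n(L)$ be the largest $n$ with $Le_n\neq0$. For $n=n(L)$, the module $Le_n$ is then simple over $R'$ and determines $L$. Induction on $|\nu|$ proves absolute simplicity. Inducing the projective cover of $Le_n$ gives $P$ once, together with projectives whose heads $L'$ have $n(L')>n$. Descending induction on $n$ proves the second claim. For $\nu\ne0$, every $L$ has $Le_1\ne0$ for some $i$.
\end{proof}

The Mackey filtration of \cite[Section 2.6]{KL1} depends only on the basis in Lemma~\ref{lem-pbw}. As there, induction and restriction make $H$ a twisted bialgebra, with a symmetric Hopf form given by graded dimensions of the spaces $eR(\nu)e'$. For isotropic $i$, filter $R(ni)$ by polynomial degree. The associated graded ring is $A_i[x]^{\otimes n}\rtimes S_n$. It follows that the Hopf structure on $\sS$ is the usual one, and that
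\begin{equation}\label{eq-form}
(\theta_{i,l},\theta_{j,m})=\delta_{ij}\delta_{lm}\,l\,\rho_i(q^l).
\end{equation}
This formula holds at the other vertices too, and all $\theta_{i,l}$ are primitive.

\begin{prop}\label{prop-half}
The elements $\theta_{i,l}$ define an isomorphism $\mathbf f\cong H_{\Q(q)}$.
\end{prop}

\begin{proof}
The map $'\mathbf f\to H_{\Q(q)}$ is surjective by Lemma~\ref{lem-gen}, and preserves coproducts and forms. Its kernel therefore lies in the radical. By Theorem~\ref{thm-radical}, it is enough to check the relations in $H_{\Q(q)}$. Relation \eqref{eq-comm} holds because the crossing of the two blocks is invertible.

Let $s$ be the left side of \eqref{eq-serre}, and $n=1-la_{ij}$. Consider the polynomials $f$ with $f1_{i^nj^l}\in Re_1R$. They are stable under the divided differences $\partial_1,\dots,\partial_{n-1}$. They include $\prod_{k>n}Q_{ij}(x_n,x_k)$, which is obtained by moving strand $n$ to the far right and back. This product has degree $n-1$ in $x_n$, so $\partial_1\cdots\partial_{n-1}$ takes it to a nonzero scalar. Thus $1_{i^nj^l}\in Re_1R$. By Lemma~\ref{lem-gen}, $\theta_i^n\theta_{j,l}\in H_{\Q(q)}\theta_i$, and hence $s=h\theta_i$ for some $h$.

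Let $r_i$ be the twisted derivation that extracts $\theta_i$ from the second factor of the coproduct. The computation in \cite[1.4]{Lus} gives $r_i(s)=0$. Applying $r_i^{k+1}$ to $h\theta_i$, we find that $r_i^k(h)$ is a scalar multiple of $r_i^{k+1}(h)\theta_i$. Descending induction on $k$ gives $h=0$.
\end{proof}

\subsection{Filtration by length}

Let $\E_\nu$ and $\F_\nu$ be the direct sums of the words of weight $\nu$ in the $\E_i$, respectively the $\F_i$. The ring $R(\nu)$ acts on $\E_\nu$. It also acts on $\F_\nu$, with dots acting by their mates and $\tau$ by \emph{minus} its mate. A projective $R(\nu)$-module $P$ thus gives 1-morphisms $\E_P$ and $\F_P$ of $\UcatD$. Both assignments take induction to composition.

Let $\cI_m$ be the ideal of 2-morphisms that factor through sums of words of length less than $m$. Choose the basis diagrams to have three layers. The bottom layer contains the caps and the top layer the cups; in these two layers the through strands carry no dots and do not cross each other. The middle layer is a basis diagram with only through strands, and contains the monomial of $\Pi$. This is a triangular basis in the sense of Brundan \cite{Bru}.

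\begin{lem}\label{lem-ideal}
The ideal $\cI_m$ is spanned by the basis diagrams with fewer than $m$ through strands.
\end{lem}

\begin{proof}
Such diagrams lie in $\cI_m$. For the converse, use induction on $m$. Take a composite through a word of length $m-1$, and expand both factors in the basis. Modulo $\cI_{m-1}$ we get terms $c\,hh'c'$, with $c$ a top layer, $c'$ a bottom layer, and $hh'$ a 2-morphism between words of length $m-1$. Modulo $\cI_{m-1}$ again, $hh'$ is a combination of middle layers. The resulting diagrams belong to the basis.
\end{proof}

Fix the source weight $\lambda$, and let $m=|\nu|+|\nu'|$. By the lemma,
\begin{equation}\label{eq-top}
\END(\E_\nu\F_{\nu'})/\cI_m\cong R(\nu)\otimes R(\nu')\otimes\Pi .
\end{equation}
For a word $Y$, the right module $M_{\nu,\nu'}(Y)=\HOM(\E_\nu\F_{\nu'},Y)/\cI_m$ over this ring is projective. It has one summand, generated by an idempotent $1_\ii\otimes1_\jj$, for each decorated top layer. Taking the classes of these modules, over all $\nu,\nu'$, defines a linear map
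\[
\chi\colon K_0(\UcatD)[\one_\lambda]\longrightarrow(H\otimes H)((q)).
\]

\begin{prop}\label{prop-triangular}
The map $H\otimes H\to K_0(\UcatD)[\one_\lambda]$, $[P]\otimes[P']\mapsto[\E_P\F_{P'}\one_\lambda]$, is bijective, and $\chi$ is injective.
\end{prop}

\begin{proof}
By \eqref{eq-top}, $\chi(\E_P\F_{P'})$ equals $[P]\otimes[P']$ plus terms of smaller total length. So the composite with $\chi$ is injective, and it remains to prove surjectivity.

We follow \cite[Section 3.8]{KL3}. Let $Y$ be indecomposable, and let $m$ be the least length of a word having a shift of $Y$ as a summand. By Proposition~\ref{prop-decomp}, $Y$ is a summand of some $\E_P\F_{P'}$ of total length $m$, with $P$ and $P'$ indecomposable. By \eqref{eq-top} and Lemma~\ref{lem-gen}, the degree zero endomorphism ring of $\E_P\F_{P'}$ becomes local modulo $\cI_m$. Hence all its other indecomposable summands have identity in $\cI_m$, and are summands of shorter words. Induction on $m$ shows that $[Y]$ is in the image.
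\end{proof}

\subsection{Proof of Theorem~\ref{thm-iso}}

Define $\gamma$ over $\Q(q)$ by $[P]^+\mapsto[\E_P]$ and $[P]^-\mapsto[\F_P]$. By Proposition~\ref{prop-half}, only \eqref{eq-EF} needs checking. For $i\ne j$, the sideways crossing of a block of $\E_i$'s with a block of $\F_j$'s is invertible. It commutes with the actions on both blocks, since the correction terms in \eqref{eq-R1} and \eqref{eq-R2} vanish for these labels. For $i=j$ not isotropic, use Proposition~\ref{prop-decomp}.

Let $i=j$ be isotropic. We compute $\chi$ on $\E_i^n\F_i^m\one_\lambda$ and $\F_i^m\E_i^n\one_\lambda$, equivariantly for $S_n\times S_m$. Only the components $(\nu,\nu')=((n-r)i,(m-r)i)$ are nonzero. The class of such a component is determined by its quotient by the positive degree part of the ring \eqref{eq-top}. For $\E_i^n\F_i^m$ this quotient is
\begin{equation}\label{eq-induced}
\Bbbk[S_n\times S_m]\otimes_{\Bbbk[S_r\times S_r]}R(ri),
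\end{equation}
shifted in degree by $rc_{-i,\lambda}$. Here $S_{n-r}\times S_{m-r}$ acts by right multiplication on the first factor. The group $S_r\times S_r$ acts on $R(ri)$ by left multiplication and sign-twisted right multiplication. To see this, place an element of $R(ri)$ on $r$ nested cups between the two groups of through strands, and then apply a permutation. Minimal coset representatives give exactly one reduced diagram for each matching, so the map from \eqref{eq-induced} is bijective.

For $\F_i^m\E_i^n$ the same description holds with the shift $rc_{+i,\lambda}$. One first crosses the two groups of through strands. This commutes with $S_{n-r}\times S_{m-r}$, because $Q_{ii}=1$ makes the right side of \eqref{eq-R2} vanish.

Frobenius reciprocity now gives, for $f,f'\in\sS$ and in Sweedler notation,
\[
\chi(\E_f\F_{f'})=\sum q^{|f_{(2)}|c_{-i,\lambda}}\,\big(f_{(2)},\omega f'_{(2)}\big)\,f_{(1)}\otimes f'_{(1)},
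\]
where $\omega$ is the sign twist. The formula for $\chi(\F_{f'}\E_f)$ is the same with $c_{+i,\lambda}$. Power sums are primitive, and $\omega p_l=(-1)^{l-1}p_l$. By \eqref{eq-form} and the injectivity of $\chi$,
\[
[\E_{p_l},\F_{p_m}]\,[\one_\lambda]=\delta_{lm}(-1)^{l-1}l\,\rho_i(q^l)\big(q^{lc_{-i,\lambda}}-q^{lc_{+i,\lambda}}\big)[\one_\lambda].
\]
Since $c_{\pm i,\lambda}=\pm d_i\la i,\lambda\ra$ and $g_i=d_i$, this is \eqref{eq-EF}.

So $\gamma$ is well defined. Its composite with the surjection $\mathbf f\otimes\mathbf f\to\U1_\lambda$ is bijective, by Propositions~\ref{prop-half} and~\ref{prop-triangular}. Hence $\gamma$ is an isomorphism over $\Q(q)$. By Lemma~\ref{lem-gen} and Proposition~\ref{prop-triangular}, the ring $K_0(\UcatD)$ is generated by the classes $[\E_P\one_\lambda]$ and $[\F_P\one_\lambda]$ with $P$ involving a single label. Therefore $\gamma(\UA)=K_0(\UcatD)$. \qed

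\section{Representing $\Ucat$ on bimodules}\label{sec-rep}

Let $\K\supset\Bbbk$ be an algebraically closed field, and extend scalars to $\K$. A \emph{model} consists of a family of finite-dimensional $\K$-algebras, bimodules $\E$ and $\F$ between them, bimodule maps, and for each algebra an invertible series $\sC(z)$ with central coefficients, all satisfying (U1)--(U6). We impose no grading, and do not yet ask that $\sC$ have the form \eqref{eq-C}. Mirror symmetry, applied to the opposite algebras, turns a model into a model.

\subsection{Partial traces}

Fix $a\in\cO$ whose components $a_i\in A_i[x]$ have leading coefficients in $\K^\times$. Put
\[
\sC_n(z)=a(z)^{-1}\prod_{k=1}^nZ(z,x_k)^{-1},\qquad\sD_n(z)=-\sC_n(z)^{-1}.
\]
The coefficients of these series are symmetric polynomials, hence central in $\tilde R_n$. Define a map of $\tilde R_n$-bimodules $\T_{n+1}\colon\tilde R_{n+1}\to\tilde R_n$ by
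\[
\T_{n+1}\Big(\sum_{w\in S_{n+1}}b_w\phi_w\Big)=\sum_{w\in S_n}\Res_z\big(b_w(x_1,\dots,x_n,z)\,\sC_n(z)\big)\,\phi_w .
\]

\begin{lem}\label{lem-T}
We have $\T_{n+1}(R_{n+1})\subset R_n$. For $f\in\cO$ and $b\in R_n$,
\begin{gather}
\T_{n+1}(f(x_{n+1}))=\Res_zf(z)\sC_n(z),\label{eq-T0}\\
\T_{n+1}(\tau_nf(x_{n+1}))=\T_{n+1}(f(x_{n+1})\tau_n)=\Res_z\alpha(x_n,z)f(z)\sC_n(z),\label{eq-T1}\\
\T_{n+1}(\tau_nb\tau_n)=\T_n(b)+\Res_z\alpha(x_n,z)\,b\,\alpha(x_n,z)\sC_n(z).\label{eq-T2}
\end{gather}
Moreover, $\T_{n+1}$ kills commutators with $f(x_{n+1})$, and $\T_{n+1}\T_{n+2}$ kills the commutators of $\tau_{n+1}$ with elements of $R_{n+2}$.
\end{lem}

\begin{proof}
Formulas \eqref{eq-T0} and \eqref{eq-T1}, and the claim about $f(x_{n+1})$, follow from the definition. They imply the first assertion, since the elements $f(x_{n+1})$ and $\tau_n$ generate $R_{n+1}$ as an $R_n$-bimodule. In \eqref{eq-T2}, expand both crossings as $\alpha+\phi_n$. The mixed terms do not contribute. The term $\phi_nb\phi_n$ contributes $\sum_{w\in S_{n-1}}s_n(b_w)Z(x_n,z)\phi_w$, and $Z(x_n,z)\sC_n(z)=\sC_{n-1}(z)$.

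For the last claim write $y=x_{n+1}$ and $z=x_{n+2}$. Let $b^0+b^1\phi_{n+1}$ be the part of $b\in R_{n+2}$ supported on $S_n\times S_2$, with $b^0$ and $b^1$ supported on $S_n$. We show that $b^1$ has no pole along $y=z$. Let $M$ be the subring generated by $R_n\otimes R_2$ and the inverses of all differences other than $y-z$. It suffices to prove that $b^0+b^1\phi_{n+1}\in M$. Taking this part is a map of $R_n\otimes R_2$-bimodules, so we only need to check the double coset representatives $1$, $\tau_n$ and $\tau_n\tau_{n+1}\tau_{n-1}\tau_n$. They give $1$, $\alpha(x_n,y)$ and
\[
\alpha(x_n,y)\tau_{n+1}\tau_{n-1}\alpha(x_n,y)+Z(x_n,y)\alpha(x_n,z)\alpha(x_{n-1},y),
\]
which all lie in $M$.

The part of $\tau_{n+1}b-b\tau_{n+1}$ supported on $S_n$ is $(s_{n+1}(b^1)-b^1)Z(y,z)$. Its image under $\T_{n+1}\T_{n+2}$ is
\[
\Res_y\Res_z\,(s_{n+1}(b^1)-b^1)\,\sC_n(y)\sC_n(z).
\]
No denominator involves both $y$ and $z$, so the residues commute, and the expression vanishes by antisymmetry.
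\end{proof}

\subsection{Cyclotomic models}

By Lemma~\ref{lem-T}, $\T=\T_1\cdots\T_n$ is a trace on $R_n$. Let $B_n$ be the quotient of $R_n$ by the ideal $\{b:\T(bR_n)=0\}$. The inclusions and partial traces descend to maps $B_n\to B_{n+1}$ and $\T_{n+1}\colon B_{n+1}\to B_n$. The pairing $\T_{n+1}(bb')$ on $B_{n+1}$ is nondegenerate, and $a(x_1)=0$ in $B_1$.

Define elements $\pi_n=\sum\xi\otimes\xi^\vee\in B_n\otimes_{B_{n-1}}B_n$ by $\pi_0=0$ and
\begin{equation}\label{eq-casimir}
\pi_{n+1}=\sum_{\pi_n}\xi\tau_n\otimes\tau_n\xi^\vee-\Res_z\sD_n(z)\,\alpha(z,x_{n+1})\otimes\alpha(z,x_{n+1}).
\end{equation}

\begin{prop}\label{prop-casimir}
For $n\geq1$, the element $\pi_n$ gives dual bases for $\T_n$:
\[
\sum\xi\,\T_n(\xi^\vee c)=c=\sum\T_n(c\xi)\,\xi^\vee\qquad(c\in B_n).
\]
For $n\geq0$ and $f\in\cO$,
\begin{equation}\label{eq-left}
\sum_{\pi_n}\xi f(x_n)\xi^\vee=\Res_zf(z)\sD_n(z),\qquad
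\sum_{\pi_n}\xi\tau_n\xi^\vee=\Res_z\alpha(z,x_{n+1})\sD_n(z).
\end{equation}
\end{prop}

\begin{proof}
For $n=0$, the formulas \eqref{eq-left} hold because $\sD_0=-a$ is a polynomial and $a(x_1)=0$. Assume the statement for $n$, and write $x=x_{n+1}$, $y=x_{n+2}$. As in Lemma~\ref{lem-weighted}, \eqref{eq-left} implies
\begin{equation}\label{eq-leftcurl}
\sum_{\pi_n}\xi\tau_nf(x_n)\xi^\vee=\sum_{\pi_n}\xi f(x_n)\tau_n\xi^\vee=\Res_w\alpha(w,x)f(w)\sD_n(w).
\end{equation}

\emph{Dual bases.} The element $\pi_n$ commutes with $B_n$, hence so does $\pi_{n+1}$. The map $\Phi(c)=\sum_{\pi_{n+1}}\xi\,\T_{n+1}(\xi^\vee c)$ is therefore a map of $B_n$-bimodules. It suffices to evaluate it on $c=f(x)$ and $c=\tau_n$. In these two cases put $h(z)=f(z)$ and $h(z)=\alpha(x_n,z)$, respectively, and let
\[
G=\alpha(w,z)\,\alpha(w,x)\sD_n(w)\,h(z)\sC_n(z).
\]
By \eqref{eq-T0} and \eqref{eq-T1}, the second term of \eqref{eq-casimir} contributes $-\Res_{w\gg z}G$ to $\Phi(c)$. For $c=f(x)$, the first term contributes $\Res_{z\gg w}G$, by \eqref{eq-T1} and \eqref{eq-leftcurl}. For $c=\tau_n$, it contributes $\tau_n+\Res_{z\gg w}G$, by \eqref{eq-T2}, \eqref{eq-leftcurl} and $\sum_{\pi_n}\xi\,\T_n(\xi^\vee)=1$. Now \eqref{eq-delta} and $\sC_n\sD_n=-1$ give
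\[
(\Res_{z\gg w}-\Res_{w\gg z})G=\Res_z\alpha(z,x)h(z).
\]
This is $f(x)$ in the first case, by \eqref{eq-cauchy}. In the second it is zero, as the integrand has degree $-2$ in $z$. So $\Phi$ is the identity. The other dual basis identity follows from the nondegeneracy of $\T_{n+1}$.

\emph{Bubbles.} We have $\tau_nf(x)\tau_n=f(x_n)Q(x_n,x)+\alpha(x_n,x)(f(x)-f(x_n))\tau_n$. By \eqref{eq-casimir}, \eqref{eq-left} and \eqref{eq-leftcurl},
\begin{align*}
\sum_{\pi_{n+1}}\xi f(x)\xi^\vee
&=\Res_z\sD_n(z)\Big(f(z)Q(z,x)+\alpha(z,x)^2(f(x)-f(z))-\alpha(z,x)^2f(x)\Big)\\
&=\Res_zf(z)Z(z,x)\sD_n(z)=\Res_zf(z)\sD_{n+1}(z).
\end{align*}

\emph{Curls.} Write $\tau=\tau_{n+1}$; it commutes with $B_n$. Apply \eqref{eq-R2} to $\tau_n\tau\tau_n$, and then \eqref{eq-left}. This gives
\[
\sum_{\pi_{n+1}}\xi\tau\xi^\vee=\Res_z\sD_n(z)\Big(\tau\alpha(z,x)\tau+\alpha(z,y)\big(Q(z,x)-Q(y,x)\big)-\alpha(z,x)\tau\alpha(z,x)\Big).
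\]
By \eqref{eq-R1} and \eqref{eq-fay}, $\tau\alpha(z,x)=\alpha(z,y)\tau+\alpha(z,x)\alpha(z,y)$. Substituting, the bracket becomes $\alpha(z,y)(Q(z,x)-\alpha(z,x)^2)=\alpha(z,y)Z(z,x)$, as required.
\end{proof}

In particular each $B_n$ is finite-dimensional. Call a subset $S\subset\K$ \emph{closed} if $c\in S$, $Q_{ij}\ne0$ and $Q_{ij}(c',c)=0$ imply $c'\in S$. Say that a model is \emph{supported on} $S$ if all eigenvalues of the dot $x$ lie in $S$, and every $\sC^{\pm1}$ is a rational function whose finite poles lie in $S$.

\begin{prop}\label{prop-model}
The algebras $B_n$ with the series $\sC_n$ form a model. It is supported on any closed set that contains the roots of the $a_i$ modulo the radicals of the $A_i$.
\end{prop}

\begin{proof}
Let $\E$ be $B_{n+1}$ as a $(B_n,B_{n+1})$-bimodule, and let $\F$ be $B_{n+1}$ as a $(B_{n+1},B_n)$-bimodule. Thus $n$ increases from left to right across an upward strand. Dots and crossings act on $\E^m=B_{n+m}$ by left multiplication, which gives (U2). Take $\eta$ to be the natural map, $\eps$ the multiplication, $\eps'=\T_{n+1}$, and $\eta'(1)=\pi_{n+1}$. These are adjunctions by Proposition~\ref{prop-casimir}. Equality of mates is the last assertion of Lemma~\ref{lem-T}. This proves (U1), and (U3) holds by the definition of $\sC_n$.

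Relations (U4) and (U5) are \eqref{eq-T0}, \eqref{eq-T1} and \eqref{eq-left}. Next, $\sigma'\sigma(1\otimes1)=\sum_{\pi_n}\T_{n+1}(\tau_n\xi\tau_n)\otimes\xi^\vee$, so \eqref{eq-T2} gives the first relation in (U6). Finally, $\sigma\sigma'(c)=\sum_{\pi_n}\xi\tau_n\T_{n+1}(\tau_n\xi^\vee c)$, so the second relation is the identity $\Phi(c)=c$.

For the support, suppose that $x_1,\dots,x_n$ have eigenvalues in $S$. Then $\sC_n^{\pm1}$ have poles in $S$, because $S$ is closed and $\alpha$ is nilpotent at imaginary vertices. Choose $f\in\K[z]$ with roots in $S$ such that $f(z)\sC_n(z)$ and $f(z)\alpha(x_n,z)\sC_n(z)$ are polynomials. By \eqref{eq-T0} and \eqref{eq-T1}, $\T_{n+1}(f(x_{n+1})B_{n+1})=0$. Hence $f(x_{n+1})=0$, and induction finishes the proof.
\end{proof}

\subsection{Products of models}

\begin{prop}\label{prop-product}
Take two models, with data $\E^1,\sC^1$ and $\E^2,\sC^2$, supported on disjoint closed sets $S^1$ and $S^2$. The tensor products of their algebras form a model with $\E=\E^1\oplus\E^2$ and $\sC=\sC^1\sC^2$, whose crossing restricts to the given one on each $\E^p\E^p$.
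\end{prop}

\begin{proof}
Call $p\in\{1,2\}$ the type of a strand $\E^p$, and let $\bar p$ be the other type. By the hypothesis on supports, $\alpha$ and $Z^{\pm1}$ can be evaluated on two strands of different types. Also $\sC^{\bar p}(x)$ is an automorphism of $\E^p$. On strands of different types put $\tau=\alpha(x_1,x_2)+\phi$. Here $\phi$ is the flip on $\E^1\E^2$, and is $Z(x_1,x_2)$ times the flip on $\E^2\E^1$. On $\E^p$ keep $\eta$ and $\eps$, and replace $\eps'$ and $\eta'$ by $\eps'[\sC^{\bar p}(x)]$ and $\eta'[\sC^{\bar p}(x)^{-1}]$. Relation (U3) is clear.

\emph{Relation (U2).} Formulas \eqref{eq-R1} are immediate. On three strands of mixed types, use flips to put the exceptional strand last. Then \eqref{eq-R2} is an identity in a localization of $R_2\otimes\cO$. This embeds in the corresponding localization of $\tilde R_2\otimes\cO$, where every crossing has the form $\alpha+\phi$. These $\phi$'s satisfy the braid relation and square to $Z$, so the calculation in Lemma~\ref{lem-pbw} applies.

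\emph{Relation (U1).} The mates agree before the cups and caps are changed. They still agree afterwards provided that $\tau$ commutes with the product of the two twisting automorphisms. On $\E^p\E^p$ that product is the symmetric function $\sC^{\bar p}(x_1)\sC^{\bar p}(x_2)$. Now take strands of different types, with dots $x^1$ and $x^2$. By (U3), the product in either order is $\sC^2(x^1)\sC^1(x^2)Z(x^1,x^2)^{-1}$, with both series taken in the leftmost region. So it commutes with $\tau$ in both cases.

For the remaining relations, write $\Res^p$ for the sum of the residues at points of $S^p$, followed by $\tr$. In model $p$, formulas (U4), \eqref{eq-curl} and \eqref{eq-bigon} hold for rational $f$ regular on $S^p$, with $\Res^p$ in place of $\Res$. Indeed, such an $f$ can be replaced by a polynomial agreeing with it to high order at the finitely many relevant points. All integrands below have their poles in $S^1\cup S^2$, so $\Res=\Res^1+\Res^2$ on them. We treat right traces; the same argument applies to left traces, with the twist $(\sC^{\bar p})^{-1}$.

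\emph{Relations (U4) and (U5).} A loop of type $p$ carries the extra factor $\sC^{\bar p}$. It therefore contributes $\Res^pf(z)\sC(z)$ to $\tr_r(f)$. It contributes $\Res^p\alpha(x,z)\sC(z)$ to $\tr_r(\tau)$: by \eqref{eq-curl} if the open strand has type $p$, and by (U4) otherwise, since $\phi$ changes the type of the last strand. Summing over $p$ gives both relations.

\emph{Relation (U6).} We verify \eqref{eq-bigon} for $f=1$ and $b\colon Y\E^r\to Y'\E^s$. Decompose the left side according to the type $p$ of the strand being closed, and the type $m$ of the strand passing to the right of $b$.

If $m\ne p$, both crossings are $\phi$'s and $r=s=p$. Their product contributes a factor $Z$, which by (U3) moves the twist $\sC^m$ to the other side of the open strand. The result is $\tr_r(b)\otimes1_{\E^m}$.

If $m=p$, each crossing is either the crossing of model $p$ or the function $\alpha$. Apply \eqref{eq-bigon}, \eqref{eq-curl} or (U4), according as two, one or none of them are of the first kind. In every case we get
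\[
\Res^p\alpha(x,z)\,b\,\alpha(x,z)\sC(z).
\]
When $r=s=p$ there is the additional term $\tr_r(b)\otimes1_{\E^p}$.

Since $\tr_r(b)=0$ for $r\ne s$, these contributions add up to the right side of \eqref{eq-bigon}.
\end{proof}

\subsection{Nondegeneracy}

\begin{lem}\label{lem-faithful}
Fix finitely many elements of $R_n$ defined over $\Bbbk$. If the degrees of all $a_i$ exceed a bound depending only on these elements, then their $\K$-span injects into $B_n$.
\end{lem}

\begin{proof}
Let $b=\sum b_w\phi_w$ be in the span, with $b_w\ne0$ for some $w$. Put $D=\prod_{k<l}(x_k-x_l)$. Choose $N$ so that $D^N\phi_v\in R_n$ for all $v$, and so that $D^N$ clears the denominators of the given elements. For $f\in\cO^{\otimes n}$ put $\tilde f=fD^2\prod_{k<l}Z(x_k,x_l)\in\cO^{\otimes n}$. By the definition of $\T$,
\[
\T\big(\tilde f\,b\,D^N\phi_{w^{-1}}\big)=\pm\Res_{x_1}\cdots\Res_{x_n}\frac{fh}{a(x_1)\cdots a(x_n)},\qquad h=b_wD^{N+2}\phi_w\phi_{w^{-1}} .
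\]
The element $\phi_w\phi_{w^{-1}}$ is a product of factors $Z(x_k,x_l)$, which are not zero divisors. After enlarging $N$, the element $h$ is a nonzero polynomial whose degree is bounded independently of $a$. The residue pairing on $\cO/(a)$ is perfect. So if the degrees of the $a_i$ exceed that of $h$, the expression is nonzero for some $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nondeg}]
We check the hypothesis of Lemma~\ref{lem-positive}. Let $\sum b_k\otimes P_k\in R_n\otimes\Pi$ be nonzero, with the $b_k$ linearly independent. Take large integers $N_i$. Let $a^1_i(z)$ be the generic polynomial of the form $z^{N_i}$ times a normal series. Let $a^2_i(z)$ be $-t_{i,\mu}$ times the generic monic scalar polynomial of degree $N_i-\la i,\mu\ra$. Let $\K$ be the algebraic closure of the field generated over $\Bbbk$ by all their indeterminate coefficients.

The roots of these polynomials, modulo the radicals of the $A_i$, are algebraically independent over $\Bbbk$. Let $S^p$ consist of the elements of $\K$ that are transcendental over $\Bbbk$ and algebraic over $\Bbbk(c)$ for some root $c$ of some $a^p_i$. The sets $S^1$ and $S^2$ are disjoint. They are closed, because a nonzero $Q_{ij}$ has a constant nonzero leading coefficient in each variable.

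Apply Proposition~\ref{prop-product} to the cyclotomic model for $a^1$ and the mirror image of the cyclotomic model for $a^2$. Split the algebras according to the weights $\nu^1,\nu^2$ of their strands, and assign to the summand $(\nu^1,\nu^2)$ the weight $\mu-\nu^1_X+\nu^2_X$. On the summand $(0,0)$, which is $\K$, we have $\sC=-a^2/a^1$. This has the form \eqref{eq-C} for the weight $\mu$. By (U3) and \eqref{eq-normal}, $\sC$ has the form \eqref{eq-C} on every summand. We thus obtain a 2-functor from $\Ucat$ to bimodules.

Evaluate $\sum b_k\otimes P_k$ with the summand $(0,0)$ on the left. Strands of the mirror model vanish there, so the element acts on $B_n$ as left multiplication by $\sum P_k(a)b_k$. Here $P_k(a)\in\K$ is the value of $P_k$ on the coefficients of $-a^2/a^1$. These coefficients are related to those of $a^1$ by a triangular change of variables. So for large $N_i$, the finitely many that occur in the $P_k$ are algebraically independent over $\Bbbk$, and the $P_k(a)$ are not all zero. By Lemma~\ref{lem-faithful}, $\sum P_k(a)b_k\ne0$ in $B_n$ once the $N_i$ are large enough.
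\end{proof}

This completes the proofs of Theorems~\ref{thm-nondeg}, \ref{thm-iso} and~\ref{thm-kappa}.

\paragraph{Infinitely many vertices.}
If $I$ is infinite, $\Ucat$ and $\UA$ are filtered colimits of their analogues for the finite subsets of $I$. Bases and Grothendieck groups pass to such colimits, so Theorems~\ref{thm-nondeg} and~\ref{thm-iso} remain true.

\end{document}
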